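\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem*{tmnl}{Main Theorem}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[tm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[tm]{Remark}

\newcommand{\bbP}{\mathbf{P}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\Jbar}{\overline{J}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\pagestyle{plain}
\title{Nilpotents on the compactified jacobian from two determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Kass's theorem that the compactified jacobian of a rational space curve can have nilpotents of any prescribed order. The nilpotent function is a $3$-by-$3$ determinant formed from the universal sheaf.
\end{abstract}
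\maketitle

We give an elementary proof that the compactified jacobian $\Jbar(X)$ of an integral curve $X$ need not be reduced. This projective scheme, which parameterizes the rank $1$, torsion-free sheaves of a given degree, was constructed by D'Souza \cite{dsouza} and by Altman--Kleiman \cite{AK80}. D'Souza asked whether it is irreducible and whether it is reduced. Two classical results bear on these questions:
\begin{description}
\item[(1)] $\Jbar(X)$ is integral when every singularity of $X$ is planar (Altman--Iarrobino--Kleiman \cite{AIK});
\item[(2)] $\Jbar(X)$ is reducible in all other cases (Rego \cite{rego}, Kleiman--Kleppe \cite{KK}).
\end{description}
The question of reducedness was settled by Kass \cite{kass}, who proved the following.

\begin{tmnl}[Kass]
Let $k$ be an algebraically closed field and $b_0\ge 1$ an integer. There exist a rational curve $X\subset\bbP^3_k$ of arithmetic genus $2b_0+2$, a nonempty open subscheme $W\subset\Jbar(X)$, and a regular function $f$ on $W$ such that $f^{b_0+1}=0$ and $f^{b_0}$ has support $W$.
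\end{tmnl}

We reprove this statement, for the same curves, as Theorem~\ref{Thm: Main}. The case $b_0=1$ gives a curve of genus $4$ with nonreduced compactified jacobian.

Here is the idea. Kass's curve is a triple cover of the $x$-line, and its other two coordinates satisfy $y^2=yz=z^2=0$ modulo $x^n$, where $n=b_0+1$. Modulo $x^n$, the universal sheaf is therefore locally a pair of $3$-by-$3$ matrices $Y,Z$ all of whose products vanish. For any column $e$ and row $\lambda$, this forces
\[
\det(e,Ye,Ze)\cdot\det(\lambda,\lambda Y,\lambda Z)=0.
\]
At the ideal sheaf of a suitable tangent vector, the two factors are $x$ and $-x^{n-1}$. Near that point we take $f$ to be the constant term of the first factor, and the identity gives $f^n=0$. Translating a tangent vector from $x=0$ to $x=\epsilon$, where $\epsilon^n=0$, gives $f^{n-1}\ne0$.

The only earlier proof we know is the one in \cite{kass}. It computes the dualizing sheaf $\omega$ from a Hilbert--Burch resolution, finds a nilpotent on $\bbP\omega$, identifies $\bbP\omega$ with a Quot scheme, and carries the nilpotent to Quot schemes of large degree by an open immersion. It then applies the Altman--Kleiman theorem that the Abel map is a projective bundle, and descends the order of nilpotence with two further lemmas. None of these steps occurs here. All we use about $\Jbar(X)$ is that it is a fine moduli space.

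Several of our ingredients have precedents. The curve is Kass's, and our parameter $\epsilon$ is the counterpart of his nilpotent coordinate $x$ on $\bbP\omega$. Treating the ideals of a cubic ring as rank $3$ lattices is classical. Drozd and Skuratovskii \cite{DS} describe all such ideals over a discrete valuation ring, and the first paragraph of the proof of Lemma~\ref{Lemma: Translate} works out an easy case. Tangent vectors at a non-planar singularity are a familiar source of extra components of Hilbert schemes; see for example \cite[Section~1]{RS}. Finally, our argument amounts to retracting $W$ onto $\Spec k[\epsilon]/(\epsilon^n)$. Retractions, constructed quite differently, are also how Jelisiejew \cite{jelisiejew} detects nilpotents on Hilbert schemes of points.

\subsubsection*{Conventions}
The ground field $k$ is algebraically closed, of any characteristic, and curves are integral and projective. A \emph{family} over a $k$-scheme $T$ is a $T$-flat coherent sheaf on $X\times T$ whose fibers are torsion-free of rank $1$. The scheme $\Jbar(X)$ carries a \emph{universal family} $\calF$: any family of the given degree over $T$ is, up to a line bundle from $T$, the pullback of $\calF$ under a unique morphism $T\to\Jbar(X)$ (\cite[Theorem~8.1]{AK80}, \cite[Theorem~3.4]{AK79}; see also \cite[Fact~2.2]{MRV}). Twisting by multiples of a smooth point identifies the compactified jacobians of all degrees, so we may choose the degree freely.

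\section{The Example}

We recall the curve and then prove two lemmas. The first will bound the order of nilpotence from above, and the second from below. Throughout, $n:=b_0+1\ge2$.

\begin{df}
Put $x:=t^3$, $y:=t^{3n+2}$, and $z:=t^{3n+1}$. Let $X\subset\bbP^3_k$ be the image of $\bbP^1_k$ under $t\mapsto[1,x,y,z]$, and let $x_0:=[1,0,0,0]$.
\end{df}

The chart of $X$ on which the first coordinate is nonzero is $X_1=\Spec A$, where $A:=k[x,y,z]\subset k[t]$. We have
\begin{equation}\label{Eqn: Table}
y^2=x^{n+1}z,\qquad yz=x^{2n+1},\qquad z^2=x^ny,
\end{equation}
so $A$ is a free $k[x]$-module with basis $1,y,z$. The only zero of $x$ on $X_1$ is $x_0$. For nonzero $u\in ky+kz$, the ideal $(x,u)\subset A$ defines a tangent vector, that is, a length $2$ subscheme supported at $x_0$. We write $I_u\subset\calO_X$ for its ideal sheaf.

\begin{rmk}
Since $z/y=1/t$, the complement $X-\{x_0\}=\Spec k[1/t]$ is smooth. The arithmetic genus of $X$ is thus $\dim_k k[t]/A=2n=2b_0+2$.
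\end{rmk}

\begin{lm}\label{Lemma: Determinants}
Let $R$ be a commutative ring, and let $Y,Z$ be $3$-by-$3$ matrices over $R[x]/(x^n)$ with $Y^2=YZ=ZY=Z^2=0$. Given a column $e$ and a row $\lambda$, write
\[
p=\sum_{i<n}p_ix^i:=\det\begin{pmatrix}e&Ye&Ze\end{pmatrix},\qquad
q=\sum_{i<n}q_ix^i:=\det\begin{pmatrix}\lambda\\ \lambda Y\\ \lambda Z\end{pmatrix}
\]
with $p_i,q_i\in R$. If $q_{n-1}$ is a unit, then $p_0^n=0$.
\end{lm}
\begin{proof}
Multiplying the two matrices gives
\[
qp=\det\begin{pmatrix}
\lambda e&\lambda Ye&\lambda Ze\\
\lambda Ye&0&0\\
\lambda Ze&0&0
\end{pmatrix}=0.
\]
Modulo $p$, the element $p_0$ is a multiple of $x$, so $p$ divides $p_0^n$. Hence $p_0^nq=0$, and in particular $p_0^nq_{n-1}=0$.
\end{proof}

Set $S:=k[\epsilon]/(\epsilon^n)$ and $\xi:=x-\epsilon$. Note that $\xi$ divides $x^n=x^n-\epsilon^n$ in $S[x]$.

\begin{lm}\label{Lemma: Translate}
Let $F$ be a rank $1$, torsion-free sheaf on $X$ such that $F_{x_0}/\calO_{X,x_0}e$ has length $1$ for some $e\in F_{x_0}$. Then $F$ extends to a family over $\Spec S$ whose module $\fa$ of sections over $X_1\times\Spec S$ has the following property: $y$ and $z$ map $\fa/\xi\fa$ into a common cyclic $S$-submodule.
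\end{lm}
\begin{proof}
Embed $F$ in the constant sheaf $k(t)$ by sending $e$ to $x$. Then $F_{x_0}/x\calO_{X,x_0}$ has length $1$. It is therefore killed by $x$, so $F_{x_0}\subset\calO_{X,x_0}$. Being a $1$-dimensional ideal of $A/xA=k\oplus ky\oplus kz$, this quotient is spanned by some $u\in ky+kz$. Now $F$ and $I_u$ have the same stalk at $x_0$, so $F=I_u(D)$ for a divisor $D$ supported on the smooth locus.

We translate the tangent vector by setting $\fa:=(\xi,u)\subset A_S:=A\otimes_kS$. By \eqref{Eqn: Table},
\[
A_S/\xi A_S=S\oplus Sy\oplus Sz\quad\text{with}\quad y^2=yz=z^2=0,
\]
and the image of $\fa$ in this ring is $Su$. So $\fa$ defines an $S$-flat subscheme of $X\times\Spec S$ supported at $x_0$. Its ideal sheaf, twisted by $D$, is a family extending $F$. The module of sections over $X_1\times \Spec S$ agrees with $\fa$ near $x_0$, hence modulo $\xi$, so it suffices to check the property for this ideal.

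Let $\fn:=(\xi,y,z)\subset A_S$. Since $\xi$ divides $x^n$, the three products in \eqref{Eqn: Table} lie in $\xi\fn$, so $\fn^2=\xi\fn$. Thus $y$ and $z$ map $\fa/\xi\fa$ into $\xi\fn/\xi\fa$, which is a quotient of $\fn/\fa=(Sy\oplus Sz)/Su\cong S$.
\end{proof}

\begin{tm}\label{Thm: Main}
The point $[I_{z-y}]\in\Jbar(X)$ has an open neighborhood $W$ with a regular function $f$ such that $f^n=0$ and $f^{n-1}$ has support $W$.
\end{tm}
\begin{proof}
We first compute at the point itself. The ideal $I:=(x,z-y)\subset A$ has the $k[x]$-basis
\[
e_1=x,\qquad e_2=xy,\qquad e_3=z-y.
\]
We have $ye_1=e_2$ and $ze_1=e_2+xe_3$. By \eqref{Eqn: Table}, the elements $ye_2$, $ze_2$, $ye_3$, and $ze_3-x^{n-1}e_2$ lie in $x^{n+1}A\subset x^nI$. So $y$ and $z$ act on $I/x^nI$ by
\begin{equation}\label{Eqn: Matrices}
\begin{pmatrix}0&0&0\\1&0&0\\0&0&0\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}0&0&0\\1&0&x^{n-1}\\x&0&0\end{pmatrix}.
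\end{equation}
With $e=(1,0,0)^{\mathsf T}$ and $\lambda=(0,1,0)$, the two determinants of Lemma~\ref{Lemma: Determinants} are $x$ and $-x^{n-1}$.

Next we construct $f$. Let $W=\Spec R$ be an affine neighborhood of $[I_{z-y}]$, and put $M:=H^0(X_1\times W,\calF)$. This is a finite $R[x]$-module, flat over $R$, and its fibers over the closed points of $W$ are torsion-free, hence free, of rank $3$ over $k[x]$. By the fiberwise criterion for flatness, $M$ is locally free of rank $3$ over $R[x]$. The schemes $\Spec R[x]/(x^n)$ and $W$ have the same underlying space, so after shrinking $W$ we can lift $e_1,e_2,e_3$ to a basis of $M/x^nM$ over $R[x]/(x^n)$. In this basis $y$ and $z$ act by matrices $Y$ and $Z$ that lift \eqref{Eqn: Matrices}, and $Y^2=YZ=ZY=Z^2=0$ by \eqref{Eqn: Table}. Form $p$ and $q$ using the same $e$ and $\lambda$. At $[I_{z-y}]$ we have $p_1=1$ and $q_{n-1}=-1$, so after shrinking $W$ again both are units. By Lemma~\ref{Lemma: Determinants}, the function $f:=p_0$ satisfies $f^n=0$.

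Supports are closed, so it remains to show that $f^{n-1}$ has nonzero germ at each closed point $[F]\in W$. At such a point $p_0$ vanishes, being nilpotent, while $p_1$ does not. Lift our basis of $F_{x_0}/x^nF_{x_0}$ to a basis of $F_{x_0}$ over the discrete valuation ring $k[x]_{(x)}$, and again write $e$ for the first vector. Then $\det(e,ye,ze)$ has valuation $1$. The vectors $e,ye,ze$ span $\calO_{X,x_0}e$, so this submodule has colength $1$ in $F_{x_0}$.

Lemma~\ref{Lemma: Translate} now provides a family over $\Spec S$ extending $F$. It is the pullback of $\calF$ along a local homomorphism $\varphi\colon\calO_{W,[F]}\to S$. After we apply $\varphi$ and set $x=\epsilon$, the columns $Ye$ and $Ze$ become multiples of a single vector, so the determinant $p$ becomes zero:
\[
\varphi(f)+\varphi(p_1)\epsilon+\dots+\varphi(p_{n-1})\epsilon^{n-1}=0.
\]
Since $\varphi(p_1)$ is a unit, $\varphi(f)$ is a unit multiple of $\epsilon$. Hence $\varphi(f^{n-1})\ne0$.
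\end{proof}

\begin{rmk}
For $b_0=1$, the curve is the genus $4$ completion of $\Spec k[t^3,t^7,t^8]$. The theorem shows that its compactified jacobian is nonreduced at every point near the ideal $(t^3,\,t^7-t^8)$.
\end{rmk}

\end{document}
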